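\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Odr}{\mathcal{O}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\di}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\numberwithin{equation}{section}

\title[Dirichlet eigenvalues on thin domains]
{A short proof of the asymptotics of Dirichlet eigenvalues on thin
domains in $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\allowdisplaybreaks

\begin{abstract}
We give a short proof of the theorem of Borisov and Freitas on
complete asymptotic expansions for the Dirichlet eigenvalues of a
domain in $\R^d$ which is squeezed in one direction. One induction on
the accuracy of a family of quasimodes replaces the hierarchy of
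boundary value problems and the case analysis of the original
argument. It covers every way in which a multiple limiting eigenvalue
may split, including those left aside there. We also identify the
lowest eigenvalues directly and recover the three--term expansion of
the first one, correcting two explicit formulae.
\end{abstract}

\maketitle

\section{Introduction}

Friedlander and Solomyak showed in~\cite{FS} that the low Dirichlet
eigenvalues of a narrow planar strip of variable width $\e H$ are
governed by its shape near the widest point. If $H$ is smooth there
and has a maximum $H_0$ of order $2k$, their result reads
\[
\lambda_m(\e)=\frac{\pi^2}{H_0^2\e^2}
+\big(\Lambda_m+o(1)\big)\e^{-2/(k+1)},\qquad \e\to+0,
\]
where the $\Lambda_m$ are the eigenvalues of a one--dimensional
oscillator. Borisov and Freitas obtained complete expansions, for all
transverse modes, first in the plane~\cite{BF1} and then in
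$\R^d$~\cite{BF2}. Another treatment of planar strips with analytic
boundary was given by Fang~\cite{F}.

The main difficulty for $d\geqslant3$ is that an eigenvalue of the
oscillator may have multiplicity $N>1$. It may then split at any order,
in several stages, or not at all. In~\cite{BF2} each eigenfunction is
sought as a power series whose coefficients solve a hierarchy of
boundary value problems. Every coefficient contains free constants,
and the later step at which they get fixed depends on the pattern of
splitting. The construction is therefore written out for two patterns
only, namely complete splitting at the first or at the second
opportunity. Similar restrictions are made in related problems; see
\cite{BC} for thin rods and~\cite{AV} for homogenization.

The established way of covering all patterns comes from semiclassical
analysis~\cite{S,HS,KS} and has two stages. First the problem is
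reduced to a symmetric $N\times N$ matrix depending on the parameter,
by expanding a spectral projection and orthonormalizing a basis of its
range. Then this matrix is diagonalized to all orders by a theorem of
Rellich type, which needs an induction of its own; a short version is
\cite[Th.~2.1]{BGV}.

The proof given here needs neither the hierarchy nor either of these
stages. We only ask that the approximate \emph{eigenvalues} be the
partial sums of fixed series, and allow the approximate eigenfunctions
to be rearranged at each step, leading terms included. Suppose that $N$
quasimodes have errors of order $\eta^s$, where $\eta$ is the small
parameter. Their approximate eigenvalues are polynomials of degree less
than $s$, so any two of them either coincide or differ by much more
than the error. In the second case we remove the interaction of the two
quasimodes by dividing by the difference. In the first case the
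interaction is a constant symmetric matrix, and we diagonalize it. This
gains one order, and the step is the same for all $s$ and all patterns.

These two operations are those of classical degenerate perturbation
theory, and they are combined in a similar way in the numerical
refinement of clustered matrix eigenvalues by Ogita and
Aishima~\cite{OA}. The change of variables and the use of rapidly
decaying functions come from~\cite{BF1,BF2}, and the passage from
quasimodes to eigenvalues is the usual argument of Vishik and
Lyusternik, see~\cite[Ch.~III, Sec.~1.1]{OSY}. What is offered as new
is the arrangement of the construction as a single induction. No result
of the papers just mentioned is used in the proofs, which rely only on
textbook facts.

As an example, for the ellipsoid $\mathcal{E}_\e$ with semi--axes
$a_1,\dots,a_{d-1},\e a_d$ we obtain
\begin{equation}\label{ell}
\begin{aligned}
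\lambda_1(\mathcal{E}_\e)={}&\frac{\pi^2}{4a_d^2\e^2}
+\frac{\pi}{2a_d\e}\sum_{i=1}^{d-1}\frac1{a_i}\\
&+\frac34\sum_{i=1}^{d-1}\frac1{a_i^2}
+\frac12\sum_{1\leqslant i<j\leqslant d-1}\frac1{a_ia_j}
+\Odr(\e^{1/2}).
\end{aligned}
\end{equation}
The last sum appears in~\cite{BF2} with the factor $1/8$ instead of
$1/2$. Here and below we refer to the arXiv version of that paper.

Section~\ref{stat} contains the notation and the two theorems. Their
proofs occupy Sections~\ref{proof1} and~\ref{proof2}, and
formula~\eqref{ell} is computed in Section~\ref{secell}.

\section{Statement of results}\label{stat}

All functions are real. Let $d\geqslant2$, write $x=(x',x_d)\in\R^d$,
and let $\omega\subset\R^{d-1}$ be a bounded domain. Given
$h_\pm\in C(\overline\omega)$ with $H:=h_++h_-\geqslant0$, put
\[
\Omega_\e:=\{x:\ x'\in\omega,\ -\e h_-(x')<x_d<\e h_+(x')\}.
\]
Suppose that the maximum $H_0$ of $H$ over $\overline\omega$ is
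attained at just one point, that this point lies in $\omega$, and that
$h_\pm$ are $C^\infty$ near it. We take it as the origin and write the
Taylor series there as
\[
H\sim H_0+\sum_{i\geqslant2k}H_i,\qquad h_-\sim\sum_{i\geqslant0}h_i,
\]
with $H_i$, $h_i$ homogeneous polynomials of degree $i$. We assume that
$k\geqslant1$ and that $H_{2k}<0$ away from the origin. The eigenvalues
of the Dirichlet Laplacian $-\Delta^D_{\Omega_\e}$, repeated according
to multiplicity, are denoted by
$\lambda_1(\e)\leqslant\lambda_2(\e)\leqslant\dots$

For $n\in\mathbb{N}$ let
\[
G_n:=-\Delta_\xi+V_n(\xi),\qquad V_n:=-\frac{2\pi^2n^2H_{2k}}{H_0^3},
\]
be the self--adjoint operator in $L_2(\R^{d-1})$ given by the form
$\int(|\nabla\Phi|^2+V_n\Phi^2)\di\xi$, defined on all
$\Phi\in W_2^1(\R^{d-1})$ for which it is finite. Since
$V_n\geqslant c|\xi|^{2k}$ with $c>0$, the resolvent of $G_n$ is
compact. Let $\Lambda_{n,1}\leqslant\Lambda_{n,2}\leqslant\dots$ be its
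eigenvalues and $\Psi_{n,m}$ corresponding orthonormal eigenfunctions.

The main result is Theorem~1 of~\cite{BF2}, with no restriction on the
splitting.

\begin{theorem}\label{th1}
Fix $n\in\mathbb{N}$ and an eigenvalue
$\Lambda=\Lambda_{n,M}=\dots=\Lambda_{n,M+N-1}$ of $G_n$ of
multiplicity $N$. For small $\e$ the operator $-\Delta^D_{\Omega_\e}$
has $N$ eigenvalues
$\lambda_{n,M}(\e)\leqslant\dots\leqslant\lambda_{n,M+N-1}(\e)$,
counted with multiplicity, with complete asymptotic expansions
\begin{equation}\label{main}
\lambda_{n,m}(\e)\sim\e^{-2}\Big(c_0^{(n,m)}
+\sum_{j=2k}^\infty c_j^{(n,m)}\eta^j\Big),\qquad
\eta:=\e^{1/(k+1)}\to+0.
\end{equation}
Here $c_0^{(n,m)}=\pi^2n^2/H_0^2$, $c_{2k}^{(n,m)}=\Lambda$, and the
numbers $-c_{2k+1}^{(n,m)}$ are the eigenvalues of the matrix
\begin{equation}\label{matrix}
\Big(2\pi^2n^2H_0^{-3}
(H_{2k+1}\Psi_{n,m},\Psi_{n,l})_{L_2(\R^{d-1})}\Big)_{m,l=M}^{M+N-1}.
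\end{equation}
All further coefficients are given by the recursion in the proof of
Lemma~\ref{ind}.
\end{theorem}

The second result is Theorem~2 of~\cite{BF2}. It locates the
eigenvalues with $n=1$ in the spectrum and makes the first three terms
explicit at a non--degenerate maximum.

\begin{theorem}\label{th2}
For each $J\geqslant1$ there is $\e_0(J)>0$ such that
$\lambda_m(\e)=\lambda_{1,m}(\e)$ whenever $m\leqslant J$ and
$\e\leqslant\e_0(J)$. Let $k=1$, and choose the axes so that
\[
H_2(\xi)=-\frac12\sum_{j=1}^{d-1}\alpha_j^2\xi_j^2,\qquad
H_3(\xi)=\sum_{p,q,j=1}^{d-1}\beta_{pqj}\xi_p\xi_q\xi_j,
\]
with $\alpha_j>0$ and $\beta_{pqj}$ symmetric in its indices. Put
$\theta_j:=\pi\alpha_jH_0^{-3/2}$. Then
\begin{equation}\label{three}
\lambda_1(\e)=\frac{\pi^2}{H_0^2\e^2}
+\frac1\e\sum_{j=1}^{d-1}\theta_j+c_4^{(1,1)}+\Odr(\e^{1/2}),
\end{equation}
where, with scalar products taken in $L_2(\R^{d-1})$,
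\begin{align}
&\begin{aligned}
c_4^{(1,1)}={}&\frac{\pi^2}{H_0^4}
\big((3H_2^2-2H_0H_4)\Psi_0,\Psi_0\big)\\
&+\frac{\pi^2}{H_0^2}|\nabla h_1|^2
-\frac{2\pi^2}{H_0^3}\big(H_3\widetilde\Psi_1,\Psi_0\big),
\end{aligned}\label{c4}\\
&\Psi_0:=\prod_{j=1}^{d-1}\Big(\frac{\theta_j}{\pi}\Big)^{1/4}
\mathrm{e}^{-\theta_j\xi_j^2/2},\nonumber\\
&\widetilde\Psi_1:=\frac{\pi^2}{H_0^3}\bigg(
\sum_{p,q,j=1}^{d-1}
\frac{\beta_{pqj}\xi_p\xi_q\xi_j}{\theta_p+\theta_q+\theta_j}
+\sum_{p,j=1}^{d-1}
\frac{3\beta_{ppj}\xi_j}{\theta_j(2\theta_p+\theta_j)}\bigg)\Psi_0.
\label{psi1}
\end{align}
\end{theorem}

\begin{rmk}
As in~\cite{BF2}, $\widetilde\Psi_1$ is the solution of
equation~\eqref{eqpsi1} below which is orthogonal to $\Psi_0$. The
closed form printed there has the opposite sign in the cubic part and
an extra factor $1/2$ in the linear part, and does not solve that
equation. As a check, for the lemniscate considered in~\cite{BF1} one
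has
$\pi^2H^{-2}=2\pi^2(1+6x_1^2+\sqrt6\,x_1^3+\frac{133}4x_1^4+\dots)$
about the widest point. Formulae \eqref{c4} and~\eqref{psi1} then give
$\frac{133}{32}-\frac{11}{96}=\frac{97}{24}$, the value found
in~\cite{BF1}.
\end{rmk}

\section{Proof of Theorem~\ref{th1}}\label{proof1}

We first build quasimodes in a flat layer, and then cut them off and
transfer them to $\Omega_\e$. For the first part we replace $h_\pm$ by
$\chi_0h_\pm+(1-\chi_0)h_\pm(0)$, where $0\leqslant\chi_0\leqslant1$ is
a smooth function with small support which equals one near the origin.
This changes nothing near the origin. The new functions are smooth on
$\R^{d-1}$ and constant outside a compact set, and their sum $H$ is
positive.

Write $c_0:=\pi^2n^2/H_0^2$. The variables
\[
\xi=\frac{x'}\eta,\qquad t=\frac{x_d+\e h_-(x')}{\e H(x')}
\]
map the region $-\e h_-<x_d<\e h_+$ onto $\Pi:=\R^{d-1}\times(0,1)$.
Since $\eta^2\e^{-2}=\eta^{-2k}$, the expression
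$\eta^2(-\Delta-\e^{-2}c_0)-\Lambda$ becomes
\begin{equation}\label{A}
A_\eta=-\eta^{-2k}\Big(\frac{\p_t^2}{H^2(\eta\xi)}+c_0\Big)
-\sum_{i=1}^{d-1}\big(\p_{\xi_i}+\eta K_i(\eta\xi,t)\p_t\big)^2-\Lambda,
\end{equation}
where $K_i(x',t):=\big(\p_{x_i}h_-(x')-t\,\p_{x_i}H(x')\big)/H(x')$.

Let $\Sch$ be the Schwartz space on $\R^{d-1}$. Denote by $X$ the
linear span of the products $F(\xi)g(t)$ with $F\in\Sch$ and
$g\in C^\infty[0,1]$, and by $X_0$ the span of those with
$g(0)=g(1)=0$. By $X_0[\eta]$ we mean polynomials in $\eta$ with
coefficients in $X_0$. For functions on $\Pi$, the symbols
$(\cdot,\cdot)$ and $\Odr(\cdot)$ refer to $L_2(\Pi)$. Green's formula
in the variables $x$ shows that $A_\eta$ is symmetric on $X_0$ with
respect to
\[
(u,v)_\eta:=\int_\Pi uv\,\frac{H(\eta\xi)}{H_0}\di\xi\di t .
\]
The weight is bounded above and below by positive constants, and
$(u,v)_\eta\to(u,v)$ as $\eta\to0$ for fixed $u$ and $v$.

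If $a$ is a smooth function with bounded derivatives, Taylor's formula
of degree $j-1$ for $a(\eta\xi)$ has a remainder bounded by
$C\eta^j|\xi|^j$. Hence, for every $v\in X$, we have an asymptotic
expansion in $L_2(\Pi)$,
\begin{equation}\label{exp}
A_\eta v\sim\eta^{-2k}Tv+\sum_{j\geqslant0}\eta^jB_jv,\qquad
T:=-H_0^{-2}\p_t^2-c_0 .
\end{equation}
The $B_j$ are differential operators with polynomial coefficients, so
they map $X$ into itself. Put $S(t):=\sqrt2\sin\pi nt$. For
$\Phi\in\Sch$ we read off from~\eqref{A} that
\begin{equation}\label{B01}
\begin{gathered}
T(\Phi S)=0,\qquad B_0(\Phi S)=\big((G_n-\Lambda)\Phi\big)S,\\
B_1(\Phi S)=-2\pi^2n^2H_0^{-3}H_{2k+1}\Phi S
-2H_0^{-1}(\nabla h_1\cdot\nabla\Phi)S'.
\end{gathered}
\end{equation}

The first lemma is a standard regularity statement.

\begin{lemma}\label{reg}
If $\Phi\in L_2(\R^{d-1})$ and $F:=(-\Delta+V_n-\Lambda)\Phi\in\Sch$,
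then $\Phi\in\Sch$.
\end{lemma}

\begin{proof}
By elliptic regularity $\Phi$ is smooth. Let $\|\cdot\|_{j,r}$ be the
$W_2^j$--norm on the ball of radius $r$ about a point $y$. Let $\phi$
be a translate of a fixed cut--off function, equal to one on this ball
and supported in the concentric ball of radius $r+1$. Testing the
equation with $\phi^2\Phi$ gives
\[
\int|\nabla(\phi\Phi)|^2+\int(V_n-\Lambda)\phi^2\Phi^2
=\int|\nabla\phi|^2\Phi^2+\int\phi^2F\Phi .
\]
For large $|y|$ we have $V_n-\Lambda\geqslant|y|$ on the support of
$\phi$, and so
$|y|\,\|\Phi\|_{0,r}^2\leqslant
C_r(\|\Phi\|_{0,r+1}^2+\|F\|_{0,r+1}^2)$. Iterating, we see that for
each $r$ the norm $\|\Phi\|_{0,r}$ decays faster than any power of
$|y|$. As $\Delta\Phi=(V_n-\Lambda)\Phi-F$, the interior estimate
\[
\|\Phi\|_{j+2,r}\leqslant
C_{j,r}\big(\|\Delta\Phi\|_{j,r+1}+\|\Phi\|_{0,r+1}\big)
\]
gives the same decay for $j=2,4,\dots$ in turn. Sobolev's embedding
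theorem finishes the proof.
\end{proof}

In particular, the $N$--dimensional space
$E:=\{\Psi S:\ \Psi\in\ker(G_n-\Lambda)\}$ lies in $X_0$. Let $P$ be
the orthogonal projection of $L_2(\Pi)$ onto $E$. The next lemma says
that an error can always be corrected, up to its component in $E$.

\begin{lemma}\label{cor}
For each $f\in X$ there is $r\in X_0[\eta]$ such that
$A_\eta r=f-Pf+\Odr(\eta)$.
\end{lemma}

\begin{proof}
Write $f-Pf=FS+\sum_iF_ig_i$, where the sum is finite, $F,F_i\in\Sch$,
the $g_i\in C^\infty[0,1]$ are orthogonal to $S$, and $F$ is orthogonal
to $\ker(G_n-\Lambda)$. By the Fredholm alternative we can solve
\[
(G_n-\Lambda)\Phi=F,\qquad Tw_i=g_i,\quad w_i(0)=w_i(1)=0 .
\]
Here $w_i\in C^\infty[0,1]$, and $\Phi\in\Sch$ by Lemma~\ref{reg}. In
view of \eqref{exp} and~\eqref{B01}, we may take
$r=\Phi S+\eta^{2k}\sum_iF_iw_i$.
\end{proof}

We now come to the induction.

\begin{lemma}\label{ind}
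There are real numbers $a_{m,j}$, $1\leqslant m\leqslant N$,
$j\geqslant1$, with the following property. For every $s\geqslant1$
there exist $u_1,\dots,u_N\in X_0[\eta]$, depending on $s$, whose
constant terms $e_1,\dots,e_N$ form an orthonormal basis of $E$ and
which satisfy
\begin{equation}\label{hyp}
(A_\eta-\mu_m)u_m=\Odr(\eta^s),\qquad
\mu_m:=\sum_{1\leqslant j<s}a_{m,j}\eta^j .
\end{equation}
The numbers $-a_{m,1}$ are the eigenvalues of the
matrix~\eqref{matrix}.
\end{lemma}

\begin{proof}
For $s=1$ we have $\mu_m=0$, and by~\eqref{B01} we may take
$u_m=\Psi_{n,M+m-1}S$. Suppose that~\eqref{hyp} holds for some $s$.
By~\eqref{exp} its left--hand side has an expansion in integer powers
of $\eta$ with coefficients in $X$. Therefore
\[
(A_\eta-\mu_m)u_m=\eta^sf_m+\Odr(\eta^{s+1}),\qquad f_m\in X.
\]
Put $b_{ml}:=(f_m,e_l)$. We modify the $u_m$ three times.

(a) Subtract $\eta^sr_m$ from $u_m$, where $r_m$ is given by
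Lemma~\ref{cor} for $f_m$. Since $\mu_m=\Odr(\eta)$, this leaves
\begin{equation}\label{res}
(A_\eta-\mu_m)u_m=\eta^s\sum_lb_{ml}e_l+\Odr(\eta^{s+1}).
\end{equation}

(b) If $\mu_l-\mu_m$ is not the zero polynomial, then, its degree being
less than $s$, the quotient $\eta^s/(\mu_l-\mu_m)$ is analytic at
$\eta=0$ and vanishes there. Let $q_{ml}=\Odr(\eta)$ be its Taylor
polynomial of degree $s$. By~\eqref{hyp},
\[
(A_\eta-\mu_m)q_{ml}u_l=q_{ml}(\mu_l-\mu_m)u_l+\Odr(\eta^{s+1})
=\eta^se_l+\Odr(\eta^{s+1}).
\]
Replace, for all $m$ at once, $u_m$ by
$u_m-\sum_{l:\,\mu_l\neq\mu_m}b_{ml}q_{ml}u_l$. Now~\eqref{res} holds
with the sum restricted to those $l$ for which $\mu_l=\mu_m$. So far
the constant terms $e_m$ have not changed.

(c) Consider the set of all indices $m$ for which $\mu_m$ is a given
polynomial $\mu$. For $m$ and $l$ in this set, divide the identity
\[
\big((A_\eta-\mu)u_m,u_l\big)_\eta=\big(u_m,(A_\eta-\mu)u_l\big)_\eta
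\]
by $\eta^s$ and let $\eta\to0$. This gives $b_{ml}=b_{lm}$. Choose a
constant orthogonal matrix which diagonalizes this symmetric block, and
apply it to the $u_m$ with $m$ in the set. The new constant terms are
again orthonormal. Denoting the eigenvalues of the block by $a_{m,s}$,
we get
\[
(A_\eta-\mu_m)u_m=\eta^sa_{m,s}e_m+\Odr(\eta^{s+1})
=\eta^sa_{m,s}u_m+\Odr(\eta^{s+1}).
\]
Once this is done for each $\mu$, we have~\eqref{hyp} with $s+1$ in
place of $s$.

For $s=1$ there is a single block, $b_{ml}=(B_1e_m,e_l)$. By
\eqref{B01} and $\int_0^1SS'\di t=0$, it is the negative of the
matrix~\eqref{matrix}.
\end{proof}

It remains to pass to the eigenvalues of $-\Delta^D_{\Omega_\e}$. The
self--adjoint operator
\[
\mathcal{A}_\eta:=\eta^2(-\Delta^D_{\Omega_\e}-\e^{-2}c_0)-\Lambda
\]
has discrete spectrum. Take one of the formal series
$\sum_ja_{m,j}\eta^j$, and suppose that it occurs for exactly $p$
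values of $m$. By Borel's lemma there is a smooth real function
$\nu(\eta)$ having this Taylor series at zero. Select the $p$
eigenvalues of $\mathcal{A}_\eta$, counted with multiplicity, which are
nearest to $\nu(\eta)$, breaking ties arbitrarily. We claim that they
equal $\nu(\eta)+\Odr(\eta^s)$ for every $s$.

Fix $s$. Let $\chi(x')$ be a smooth function, equal to one near the
origin and supported in the interior of the set where $\chi_0=1$. For
our $p$ values of $m$ put $v_m:=\chi(\eta\xi)u_m$, with $u_m$ from
Lemma~\ref{ind}. In the variables $x$ these functions are smooth up to
the boundary of $\Omega_\e$ and vanish on it, so they belong to the
domain of $\mathcal{A}_\eta$, which acts on them as $A_\eta$. By rapid
decay, $v_m-u_m$ and its derivatives are smaller than any power of
$\eta$. Hence
\[
(A_\eta-\nu)v_m=\Odr(\eta^s),\qquad (v_m,v_l)_\eta\to\delta_{ml}.
\]
On these functions $(\cdot,\cdot)_\eta$ is a multiple of the scalar
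product of $L_2(\Omega_\e)$. Thus, for small $\eta$, they span a
$p$--dimensional space on which
\[
\|(\mathcal{A}_\eta-\nu)v\|_{L_2(\Omega_\e)}\leqslant
C_s\eta^s\|v\|_{L_2(\Omega_\e)}.
\]
If fewer than $p$ eigenvalues lay within $C_s\eta^s$ of $\nu$, this
space would contain a non--zero $v$ orthogonal to all the corresponding
eigenfunctions, and $v$ would violate the inequality. The claim
follows.

Groups of eigenvalues selected for different series are disjoint for
small $\eta$, and are ordered by the first coefficient in which the
series differ. We therefore have $N$ eigenvalues in all, and may number
them in non--decreasing order. An eigenvalue $\sigma$ of
$\mathcal{A}_\eta$ corresponds to the eigenvalue
$\e^{-2}\big(c_0+\eta^{2k}(\Lambda+\sigma)\big)$ of
$-\Delta^D_{\Omega_\e}$. This gives~\eqref{main}, the $c_{2k+j}^{(n,m)}$
being the numbers $a_{m,j}$ up to the numbering of $m$.
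Theorem~\ref{th1} is proved.

\begin{rmk}
Any other formal construction leads to the same series. Indeed, let
$\widetilde\mu$ and $\widetilde u$ be formal power series solving
$A_\eta\widetilde u=\widetilde\mu\widetilde u$ term by term, where
$\widetilde u$ has coefficients in $X_0$ and a non--zero constant term
$\widetilde e\in E$. Truncating them at a high order and using the
symmetry of $A_\eta$ together with~\eqref{hyp}, we get
$(\widetilde\mu-\mu_m)\big((\widetilde e,e_m)+o(1)\big)=\Odr(\eta^s)$.
For each $s$ some $(\widetilde e,e_m)$ is non--zero, and one value of
$m$ must serve for infinitely many $s$. So $\widetilde\mu$ is one of
the series $\sum_ja_{m,j}\eta^j$. In the two cases treated
in~\cite{BF2} the $N$ formal eigenvalues are distinct, and hence they
are exactly ours.
\end{rmk}

\section{Proof of Theorem~\ref{th2}}\label{proof2}

Let now $n=1$ and $c_0=\pi^2/H_0^2$, and let $h_\pm$ be the original
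functions. We first show that, for each $j$,
\begin{equation}\label{lim}
\kappa_j(\e):=\eta^2\big(\lambda_j(\e)-\e^{-2}c_0\big)\to\Lambda_{1,j},
\qquad\e\to+0 .
\end{equation}
This is the analogue in $\R^d$ of the result of~\cite{FS}.
Theorem~\ref{th1} gives $\limsup\kappa_j\leqslant\Lambda_{1,j}$, and
the opposite bound follows from a standard compactness argument.

Extend the first $j$ eigenfunctions by zero, write them in the
variables $(\xi,z)=(x'/\eta,x_d/\e)$, and normalize them to an
orthonormal system $w_1,\dots,w_j$ in $L_2(\R^d)$. Every linear
combination $w$ of unit norm satisfies
\begin{equation}\label{en}
\|\nabla_\xi w\|^2+\eta^{-2k}\big(\|\p_zw\|^2-c_0\big)\leqslant\kappa_j .
\end{equation}
The vertical section of the rescaled domain over $\xi$ has length
$H(\eta\xi)$. Poincar\'e's inequality on these sections
and~\eqref{en} give
\begin{equation}\label{en2}
\|\nabla_\xi w\|^2+\int W_\eta w^2\leqslant\kappa_j,\qquad
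W_\eta(\xi):=\eta^{-2k}\Big(\frac{\pi^2}{H^2(\eta\xi)}-c_0\Big),
\end{equation}
the integral being taken over the rescaled domain. We have
$W_\eta\to V_1$ pointwise. Moreover, the assumptions on the maximum
imply $H_0-H(x')\geqslant c|x'|^{2k}$ on $\overline\omega$, so that
$W_\eta\geqslant c'|\xi|^{2k}$ with $c'>0$ independent of $\eta$. In
particular, $\kappa_j\geqslant0$.

Take a sequence $\e\to0$ along which $\kappa_j$ tends to its lower
limit $\kappa$. By \eqref{en} and~\eqref{en2}, the $w_i$ are bounded in
$W_2^1(\R^d)$ and the $|\xi|^kw_i$ are bounded in $L_2(\R^d)$, while
$z$ is uniformly bounded on their supports. Along a subsequence they
therefore converge weakly in $W_2^1$, strongly in $L_2$ and almost
everywhere to orthonormal functions $w_i^0$. The limits vanish unless
$z\in I:=[-h_-(0),h_+(0)]$, and $\|\p_zw_i^0\|^2\leqslant c_0$
by~\eqref{en}. Since $c_0$ is the first Dirichlet eigenvalue of $I$,
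this forces $w_i^0=\Phi_i(\xi)S_0(z)$, where $S_0$ is the normalized
first eigenfunction of $I$ and the $\Phi_i$ are orthonormal. By weak
lower semicontinuity and Fatou's lemma, \eqref{en2} yields
\[
\int_{\R^{d-1}}\big(|\nabla\Phi|^2+V_1\Phi^2\big)\di\xi\leqslant\kappa
\]
for all $\Phi$ of unit norm in the span of $\Phi_1,\dots,\Phi_j$. The
minimax principle gives $\Lambda_{1,j}\leqslant\kappa$,
and~\eqref{lim} follows.

Let $\Lambda=\Lambda_{1,M}=\dots=\Lambda_{1,M+N-1}$ have multiplicity
$N$. By~\eqref{lim}, for small $\e$ a fixed small neighbourhood of
$\Lambda$ contains $\kappa_j$ only for $j=M,\dots,M+N-1$. The $N$
eigenvalues supplied by Theorem~\ref{th1} must therefore be
$\lambda_M,\dots,\lambda_{M+N-1}$. This proves the first assertion.

For~\eqref{three} we carry out two steps of the recursion. Now $k=1$,
$\eta=\e^{1/2}$ and $G_1=-\Delta+\sum_j\theta_j^2\xi_j^2$. The lowest
eigenvalue $\Lambda=\sum_j\theta_j$ is simple, with eigenfunction
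$\Psi_0$. Since $H_3$ is odd, \eqref{matrix} gives $c_3^{(1,1)}=0$. By
\eqref{B01} and the proof of Lemma~\ref{cor}, the first step turns
$\Psi_0S$ into
\[
u=\Psi_0S+\eta\widetilde\Psi_1S+\eta^3w,
\]
where $w\in X_0$ and
\begin{equation}\label{eqpsi1}
(G_1-\Lambda)\widetilde\Psi_1=2\pi^2H_0^{-3}H_3\Psi_0 .
\end{equation}
The function~\eqref{psi1} solves this equation, because for any
polynomial $R$
\[
(G_1-\Lambda)(R\Psi_0)
=\Big(-\Delta R+2\sum_j\theta_j\xi_j\p_{\xi_j}R\Big)\Psi_0 ,
\]
and the Laplacian of a cubic $\sum C_{pqj}\xi_p\xi_q\xi_j$ with
symmetric coefficients is $6\sum_{p,j}C_{ppj}\xi_j$.

By~\eqref{exp}, $w$ does not contribute to the coefficient of $\eta^2$
in $A_\eta u$. The second step thus gives
\[
c_4^{(1,1)}=\big(B_2(\Psi_0S)+B_1(\widetilde\Psi_1S),\Psi_0S\big).
\]
Putting $L_i:=H_0^{-1}\p_{\xi_i}(h_2-tH_2)$, we find from~\eqref{A}
that
\[
B_2=-\Big(\frac{3H_2^2-2H_0H_4}{H_0^4}+\frac{|\nabla h_1|^2}{H_0^2}\Big)
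\p_t^2-\sum_{i=1}^{d-1}\big(2L_i\p_{\xi_i}+(\p_{\xi_i}L_i)\big)\p_t .
\]
The last sum contributes integrals of $\p_{\xi_i}(L_i\Psi_0^2)SS'$,
which vanish. The rest of $B_2$ gives the first two terms
of~\eqref{c4}, and $B_1$ gives the third by~\eqref{B01}. The next term
in~\eqref{main} is $\Odr(\e^{-2}\eta^5)=\Odr(\e^{1/2})$, and
Theorem~\ref{th2} is proved.

\section{The $d$--dimensional ellipsoid}\label{secell}

For $\mathcal{E}_\e$ we have $h_\pm=a_d\sqrt{1-Q}$ with
$Q(x'):=\sum_{i=1}^{d-1}x_i^2/a_i^2$. Hence $h_1$ and $H_3$ vanish, and
\[
H_0=2a_d,\qquad H_2=-a_dQ,\qquad H_4=-\frac{a_d}4Q^2,\qquad
\theta_i=\frac{\pi}{2a_ia_d}.
\]
This gives the first two terms of~\eqref{ell}, and~\eqref{c4} reduces
to $c_4^{(1,1)}=\frac{\pi^2}{4a_d^2}(Q^2\Psi_0,\Psi_0)$. With respect
to the density $\Psi_0^2$ the $\xi_i$ are independent centred Gaussian
variables with variances $1/(2\theta_i)=a_ia_d/\pi$. Consequently,
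\[
(Q^2\Psi_0,\Psi_0)=\frac{a_d^2}{\pi^2}\bigg(3\sum_{i=1}^{d-1}\frac1{a_i^2}
+2\sum_{1\leqslant i<j\leqslant d-1}\frac1{a_ia_j}\bigg),
\]
which gives the constant term in~\eqref{ell}.

\end{document}
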